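\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathsf V}
\newcommand{\vv}{\mathsf v}
\newcommand{\V}{\mathbb V}
\newcommand{\m}{{\bf m}}
\newcommand{\x}{{\bf x}}
\newcommand{\s}{\mathfrak s}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Hp}{H_{\mathrm{PushTASEP}}}
\newcommand{\Ha}{H_{\mathrm{ASEP}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}

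\begin{document}

\title[Diagonalization of multispecies $t$-PushTASEP and ASEP]
{Diagonalization of the multispecies $t$-PushTASEP\\ and ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We diagonalize the inhomogeneous $n$-species $t$-PushTASEP and the $n$-species ASEP on a ring.
For any positive inhomogeneities, including the homogeneous choice, and all but finitely many $t$,
their common transfer matrix has simple spectrum in every sector.
This proves a conjecture of Arita, Kuniba, Sakai and Sawabe.
The eigenvalues are given by the fibres of a $t$-Wronski map on Richardson varieties of ribbon shape,
one ribbon for each way of merging species.
This form of the Bethe ansatz is complete, with multiplicities, for every nonzero $t$ that is not a root of unity,
including the exceptional values at which Jordan blocks occur.
\end{abstract}

\subjclass[2020]{60J27, 82B23, 81R50, 14M15, 20C08}
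\keywords{$t$-PushTASEP, multispecies ASEP, Bethe ansatz, simple spectrum, Wronski map}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is the basic solvable model of particles driven out of equilibrium.
In its $n$-species version on a ring of $L$ sites, each site carries one of the values $0,\ldots,n$,
and neighbouring values are exchanged at rate $1$ or $t$ according to their order.
The $n$-species $t$-PushTASEP of Ayyer, Martin and Williams \cite{AMW24} is a long-range process on the same
configurations, with rates $1/x_1,\ldots,1/x_L$ attached to the sites.
The stationary states of both processes are well understood.
This paper concerns all the other eigenstates, which govern the approach to stationarity.

Ayyer and Kuniba \cite{AK25} showed that the Markov matrices $\Hp$ and $\Ha$ come from a single commuting family of
transfer matrices $T^0(z),\ldots,T^{n+1}(z)$.
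To solve the two models one must therefore find the eigenvalues of this family and decide whether it has a basis of eigenvectors.
The second point is a real issue, because the matrices are not normal.
For the ASEP, both questions were raised by Arita, Kuniba, Sakai and Sawabe \cite[Sec.~5.1.2]{AKSS09}.
They conjectured that, for generic hopping rates, the eigenvalues of $T^1(z)$ in each sector are distinct polynomials in $z$.
They also conjectured that the nested Bethe ansatz yields all of them, with a precise count of the
\emph{genuine} ones, that is, those not inherited from sectors with fewer species.

Let $\V(\m)$ be the sector with $m_i\ge1$ sites of value $i$.
Put $K_i=m_0+\cdots+m_{i-1}$ and $\K=\{K_1,\ldots,K_n\}$.
Our main result, Theorem \ref{th:simple}, proves the first conjecture and extends it to the inhomogeneous model.

\medskip
\emph{Fix $x_1,\ldots,x_L>0$, not necessarily distinct. For all but finitely many $t$, the transfer matrix $T^1(z)$ has
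$\dim\V(\m)$ distinct eigenvalues in every sector. Hence $\Hp$ is diagonalizable, and for $x_1=\cdots=x_L=1$ it has a common
eigenbasis with $\Ha$.}
\medskip

Theorem \ref{th:complete} identifies the eigenvalues.
For $G(z,u)=\sum_ku^kT^k(z)$ it gives
\begin{equation}\label{main}
\det{}_{\V(\m)}\bigl(\xi-G(z,u)\bigr)
=\prod_{\s\subset\K}\ \prod_{U\in\Sol_\s}\Bigl(\xi-G_U(z,u)\prod_{k\in\K\setminus\s}(1+ut^k)\Bigr).
\end{equation}
Here $\Sol_\s$ is the multiset of spaces of polynomials $U$ that have vanishing orders $\{0\}\cup\s$ at $z=0$, degrees $\s\cup\{L\}$,
and $t$-Wronskian equal to a monomial times $\prod_j(1-z/x_j)$.
Its size is the number of permutations of $L$ letters with descent set $\s$.
The polynomial $G_U$ is an explicit linear expression in the Pl\"ucker coordinates of $U$,
and the eigenvalue of $\Hp$ is read from a single one of these coordinates.
The term $\s=\K$ is the genuine spectrum, and $\s=\emptyset$ is the stationary state.
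Formula \eqref{main} holds for all nonzero $x_j$ and every nonzero $t$ that is not a root of unity.
It proves the completeness conjecture of \cite{AKSS09} when the Bethe equations are read in Wronskian form.
The exceptional values of $t$ in the main result cannot be removed: $\Ha$ has a Jordan block already for $L=4$ and $t=(9-4\sqrt2)/7$.

The difficulty is that the stochastic model is resonant.
The eigenvalues of the twist are the powers $t^{K_i}$, so results for generic twists do not apply.
Moreover $\V(\m)$ is a reducible module over the affine Hecke algebra, and eigenvalues from different composition factors could collide.
The proof of simplicity has three parts.
First, a smoothness argument shows that every joint eigenspace is a line, so any degeneracy forces a Jordan block.
Second, we move $t$ to the unit circle, where each composition factor is unitary, and this excludes Jordan blocks inside a factor.
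Third, we exclude collisions between factors by a positivity argument at $t=1$.

We now describe earlier work and the ideas taken from it.
The nested Bethe ansatz for the underlying vertex model is due to Schultz \cite{Sc83}; see \cite{KLWZ97} for its Wronskian form.
For one species, Brattain, Do and Saenz \cite{BDS15} treat completeness for generic $t$, and Iwao \cite{Iw26} counts solutions of the Bethe equations.
For rational spin chains, completeness and the regular representation of the Bethe algebra were established by
Mukhin, Tarasov and Varchenko \cite{MTV09,MTV14a} and extended by Chernyak, Leurent and Volin \cite{CLV22}.
Our use of symmetric vector-valued functions of the inhomogeneities follows \cite{MTV14a}.
Maillet and Niccoli \cite{MN19} characterize the trigonometric spectrum by fusion relations when the inhomogeneities are generic.
The identity \eqref{chi} below is a form of the quantum--classical duality with the Ruijsenaars--Schneider model \cite{GK13,BLZZ16}.
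That smoothness of a Calogero--Moser space makes a module locally free is an idea from \cite{EG02,Ob04}; see also \cite{MTV14b}.
The proof of simplicity uses Ram's seminormal modules \cite{Ra03}, made unitary in the manner of Wenzl \cite{We88},
and the universal Pl\"ucker coordinates of Karp and Purbhoo \cite{KP23}.

We do not prove that the individual Bethe roots are regular in the sense of \cite{AKSS09}.
The case $t=0$, the higher capacity models of \cite{AK26}, and the comparison of mixing times asked for in \cite{AK25} are not treated.

Section \ref{sec:models} recalls the two processes, and Section \ref{sec:T} collects the properties of the transfer matrices.
Section \ref{sec:reg} shows that they act by a regular representation.
Section \ref{sec:bethe} proves \eqref{main}, and Section \ref{sec:simple} proves the main result.
Section \ref{sec:further} derives the nested Bethe equations and exhibits an exceptional value of $t$.
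Two computations with $R$ matrices are placed in Appendices \ref{app:fusion} and \ref{app:transpose}.

\section{Multispecies $t$-PushTASEP and ASEP}\label{sec:models}

Fix $L\ge2$ and let $\VV=\bigoplus_{\sigma=0}^n\C\vv_\sigma$.
The value $0$ is a vacancy.
For $\m=(m_0,\ldots,m_n)$ with $m_i\ge1$ and $\sum_im_i=L$, the sector $\V(\m)\subset\VV^{\otimes L}$ is spanned by the
$|\sigma\rangle=\vv_{\sigma_1}\otimes\cdots\otimes\vv_{\sigma_L}$ in which $i$ occurs $m_i$ times.
With $K_i=m_0+\cdots+m_{i-1}$, so that $K_0=0$ and $K_{n+1}=L$, the sectors correspond to the subsets
$\K=\{K_1,\ldots,K_n\}$ of $[1,L-1]=\{1,\ldots,L-1\}$.
We call $\V(1^L)$, for which $n=L-1$, the \emph{maximal sector}.

In the $t$-PushTASEP, a particle at site $j$ is activated at rate $1/x_j$.
An active particle of species $i$ travels forward around the ring and takes the place of the $\ell$th smaller value that it meets with probability
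$t^{\ell-1}(1-t)/(1-t^{K_i})$.
The displaced particle becomes active in turn.
The transition ends when a vacancy is displaced, and that vacancy is put at site $j$.
We use the Markov matrix $\Hp$ only through formula \eqref{baxter} below.

The Markov matrix of the ASEP is $\Ha=\sum_{j\in\mathbb Z_L}h_j$, where $h_j$ acts on the sites $j,j+1$ as
\begin{equation}\label{h}
h(\vv_a\otimes\vv_b)=t^{[a>b]}(\vv_b\otimes\vv_a-\vv_a\otimes\vv_b).
\end{equation}
Here $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. Note that $h^2=-(1+t)h$.

Unless stated otherwise, $t$ is a nonzero complex number that is not a root of unity, and $\x=(x_1,\ldots,x_L)\in(\C^*)^L$. We put
\begin{equation}
\phi(z)=\prod_{j=1}^L(1-z/x_j)=1+\phi_1z+\cdots+\phi_Lz^L .
\end{equation}
We call $\x$ \emph{admissible} if $x_i\ne tx_j$ for all $i,j$, that is, if $\phi(z)$ and $\phi(z/t)$ are coprime.
The homogeneous choice $\x={\bf 1}$ is admissible.

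\section{Transfer matrix $T^k(z)$}\label{sec:T}

\subsection{Definition}
The $R$ matrix $S(z)\in\mathrm{End}(\VV\otimes\VV)$ is given by
\begin{equation}\label{S}
\begin{split}
S(z)(\vv_a\otimes\vv_a)&=(1-tz)\,\vv_a\otimes\vv_a,\\
S(z)(\vv_a\otimes\vv_b)&=(1-z)t^{[a>b]}\,\vv_a\otimes\vv_b+(1-t)z^{[a<b]}\,\vv_b\otimes\vv_a\qquad(a\ne b).
\end{split}
\end{equation}
It satisfies the Yang--Baxter equation, and $S(1)=(1-t)\mathcal P$, where $\mathcal P$ exchanges the two factors.

Let $V^k\subset\VV^{\otimes k}$ be the space of antisymmetric tensors.
Its basis vectors $v_{\bf a}$ are labelled by ${\bf a}\in\{0,1\}^{n+1}$ with $k$ entries equal to $1$.
If these entries are in positions $i_1<\cdots<i_k$, then
$v_{\bf a}=\sum_{\rho}\sgn(\rho)\,\vv_{i_{\rho(k)}}\otimes\cdots\otimes\vv_{i_{\rho(1)}}$.
We recall from \cite[Sec.~3]{AK25} that, on $V^k\otimes\VV$ with $k\ge1$,
\begin{equation}\label{fuse}
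S_{1,*}(z)S_{2,*}(z/t)\cdots S_{k,*}(z/t^{k-1})=\prod_{r=1}^{k-1}(1-z/t^r)\;S^{k,1}(z),
\end{equation}
where $*$ is the last factor. The operator $S^{k,1}(z)$ sends $v_{\bf i}\otimes\vv_j$ to the sum of the
$v_{\bf a}\otimes\vv_b$ with ${\bf a}+{\bf e}_b={\bf i}+{\bf e}_j$, with coefficients
\begin{equation}\label{Sk}
(-1)^{a_0+\cdots+a_{j-1}+i_0+\cdots+i_{b-1}}\;t^{a_{j+1}+\cdots+a_n}\,(1-t^{a_j}z^{[b=j]})\,z^{[j>b]} .
\end{equation}
For $k=0$ this gives $S^{0,1}(z)=1-z$.

The proofs need an auxiliary twist $\kappa\in(\C^*)^{n+1}$, acting on $V^k$ by $\kappa v_{\bf a}=\prod_i\kappa_i^{a_i}v_{\bf a}$. Define
\begin{equation}
T^k(z)=\mathrm{Tr}_{V^k}\Bigl(\kappa\,S^{k,1}_{0,L}(z/x_L)\cdots S^{k,1}_{0,1}(z/x_1)\Bigr),
\qquad G(z,u)=\sum_{k=0}^{n+1}u^kT^k(z),
\end{equation}
and $T^{n+2}(z)=0$.
These operators preserve $\V(\m)$, have degree at most $L$ in $z$, and commute with one another by the Yang--Baxter equation.
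The stochastic case is $\kappa={\bf 1}$. There, \cite[Secs.~5 and 7]{AK25} gives
\begin{equation}\label{baxter}
\Hp=-\frac{\partial_zG(0,-1)}{(1-t)\prod_{k\in\K}(1-t^k)}-\sum_{j=1}^L\frac1{x_j},
\qquad
\Ha=-(1-t)\,\partial_z\log T^1(z)\Big|_{z=1,\,\x={\bf 1}}-tL .
\end{equation}

\subsection{Basic properties}
Set $y_i=\kappa_it^{K_i}$.
The constant term of \eqref{Sk} vanishes unless $b\ge j$, and its coefficient of $z$ vanishes unless $b\le j$.
In each case $\sum_iia_i$ is monotone along the auxiliary line, so only diagonal entries survive the trace.
Therefore, on $\V(\m)$,
\begin{equation}\label{ends}
G(z,0)=\phi(z),\qquad G(0,u)=\prod_{i=0}^n(1+uy_i),\qquad [z^L]\,G(z,u)=\phi_L\prod_{i=0}^n(1+uy_it^{m_i}),
\end{equation}
where $[z^L]$ extracts the coefficient of $z^L$.
We call the twist \emph{separated} if the $L$ numbers $y_it^r$, $0\le r<m_i$, are distinct.
For $\kappa={\bf 1}$ these numbers are $1,t,\ldots,t^{L-1}$, so the stochastic twist is separated.

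The next lemma is a standard fusion relation, proved for our normalization in Appendix \ref{app:fusion}.

\begin{lemma}\label{le:fusion}
For $0\le k\le n+1$ we have $T^1(z)T^k(z/t)\equiv\phi(z/t)T^{k+1}(z)\pmod{\phi(z)}$.
\end{lemma}

\subsection{The points $z=x_j$}
Define
\[
\check R_j(w)=\frac{\mathcal P_{j,j+1}S_{j,j+1}(w)}{1-tw}=1+\frac{1-w}{1-tw}\,h_j,
\qquad
\omega|\sigma_1,\ldots,\sigma_L\rangle=\kappa_{\sigma_L}|\sigma_L,\sigma_1,\ldots,\sigma_{L-1}\rangle ,
\]
and $g_j=1+h_j$.
Then $\check R_j(1)=1$, $\check R_j(0)=g_j$, $\check R_j(\infty)=g_j^{-1}$ and $\check R_j(w)\check R_j(1/w)=1$.
Let $s_j$ exchange $x_j$ and $x_{j+1}$. For admissible $\x$, the Yang--Baxter equation gives
\begin{equation}\label{exch}
T^1(z|\x)\,\check R_j(x_{j+1}/x_j)=\check R_j(x_{j+1}/x_j)\,T^1(z|s_j\x).
\end{equation}
Using $S(1)=(1-t)\mathcal P$ to evaluate the trace, we also get
\begin{equation}\label{scatter}
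\frac{T^1(x_j)}{\phi(tx_j)}
=\check R_{j-1}\Bigl(\frac{x_j}{x_{j-1}}\Bigr)\cdots\check R_1\Bigl(\frac{x_j}{x_1}\Bigr)\,\omega\,
\check R_{L-1}\Bigl(\frac{x_j}{x_L}\Bigr)\cdots\check R_j\Bigl(\frac{x_j}{x_{j+1}}\Bigr).
\end{equation}
As all ratios $x_{l+1}/x_l$ tend to infinity, \eqref{scatter} tends to $t^{1-j}X_j$, where
\begin{equation}\label{X}
X_j=t^{j-1}g_{j-1}^{-1}\cdots g_1^{-1}\,\omega\,g_{L-1}\cdots g_j .
\end{equation}
In particular $X_1,\ldots,X_L$ commute.

\begin{lemma}\label{le:tri}
The $X_j$ are simultaneously triangular on $\V(\m)$, with
\[
\langle\sigma|X_j|\sigma\rangle=y_{\sigma_j}\,t^{\#\{l<j\,:\,\sigma_l=\sigma_j\}}.
\]
If the twist is separated, then $T^1(z)$ has $\dim\V(\m)$ distinct eigenvalues for generic $\x$.
\end{lemma}

\begin{proof}
Let $a_0,a_1,\ldots,a_L=a_0$ be the successive auxiliary states in a term of the trace that takes $\sigma$ to $\sigma'$.
By \eqref{S}, the terms that survive the limit have $a_0\le\cdots\le a_{j-1}$ and $a_j\ge\cdots\ge a_L$. So $a_l\ge a_0$ for all $l$.
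Since $\sigma'_1+\cdots+\sigma'_l=\sigma_1+\cdots+\sigma_l+a_0-a_l$, the quantity $\sum_l(\sigma_1+\cdots+\sigma_l)$
decreases strictly unless all $a_l$ are equal.
In that case $\sigma'=\sigma$, and the common value is $a=\sigma_j$.
A site with $\sigma_l\ne a$ then contributes $t^{[a>\sigma_l]}$ if $l>j$ and $t^{[a>\sigma_l]-1}$ if $l<j$.
The other sites contribute $1$ and the twist contributes $\kappa_a$. This gives the diagonal entries.

For a separated twist these entries determine $\sigma$.
So some linear combination of the $X_j$ has simple eigenvalues, and so does the corresponding combination of the operators \eqref{scatter} near the limit.
\end{proof}

\subsection{Merging species and transposition}
Let $\rho(c)=i$ for $K_i\le c<K_{i+1}$. Applying $\rho$ at every site defines a surjection $\pi:\V(1^L)\to\V(\m)$.
Given a twist $\kappa$ for $\V(\m)$, give $\V(1^L)$ the twist $\kappa_{\rho(c)}$, which is separated if $\kappa$ is.
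Operators on the maximal sector are marked with a hat when both sectors appear.

\begin{lemma}\label{le:merge}
The map $\pi$ intertwines the $h_j$ and $\omega$, and $\pi\widehat T^1(z)=(T^1(z)+\gamma\phi(z))\pi$ for a scalar $\gamma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{h}, since $\rho$ is weakly increasing.
For generic $\x$, \eqref{scatter} then shows that $\pi\widehat T^1(z)-T^1(z)\pi$ vanishes at the $L$ points $x_j$.
It has degree at most $L$, so it is $\phi(z)$ times its value at $z=0$, which is a multiple of $\pi$ by \eqref{ends}.
The identity extends to all $\x$ and $t$ by continuity.
\end{proof}

\begin{lemma}\label{le:transpose}
The transpose of $T^1(z)$ is conjugate, by a matrix independent of $z$, to the transfer matrix of the sector
$(m_n,\ldots,m_0)$ with inhomogeneities $(x_L,\ldots,x_1)$ and with the twist for which $y_0,\ldots,y_n$ are replaced by $y_n,\ldots,y_0$.
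\end{lemma}

The proof is in Appendix \ref{app:transpose}.

\section{The regular representation}\label{sec:reg}

\subsection{An inverse eigenvalue problem}
Let $R$ be a commutative $\C$-algebra and $p\in R[z]$.
On the polynomials of degree less than $L$ over $R$, define
\begin{equation}\label{Y}
(Y_pf)(z)=-p(z)f(z/t)\bmod\phi(z),\qquad\chi_p(u)=\det(1+uY_p).
\end{equation}

\begin{lemma}\label{le:cramer}
Let $F(z,u)\in R[z,u]$ have degree at most $L$ in $z$ and satisfy
\begin{equation}\label{cong}
F(z,u)\equiv u\,p(z)F(z/t,u)\pmod{\phi(z)} .
\end{equation}
Then $F$ is determined by $p$ and $F(0,u)$, and
\begin{equation}\label{ratio}
\chi_p(u/t)\,[z^L]F(z,u)=\phi_L\,\chi_p(u)F(0,u).
\end{equation}
\end{lemma}

\begin{proof}
In the monomial bases, the map $f\mapsto f(z)-up(z)f(z/t)\bmod\phi$ on polynomials of degree at most $L$
is an $L\times(L+1)$ matrix, and $F$ is in its kernel.
Deleting the last column leaves $1+uY_p$.
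Deleting the first column leaves $Z(1+ut^{-1}Y_p)$, where $Z$ is multiplication by $z$ modulo $\phi$.
The latter matrix is invertible over $R[[u]]$, which gives uniqueness.
Cramer's rule and $\det Z=(-1)^L/\phi_L$ give \eqref{ratio}.
\end{proof}

Let $\x$ be admissible, and let $\B$ be the unital algebra generated by the coefficients of $T^1(z)$ on $\V(\m)$.
Put
\[
P(z)=T^1(z)/\phi(z/t)\bmod\phi(z).
\]
By Lemma \ref{le:fusion}, $G$ satisfies \eqref{cong} with $p=P$.
Each $T^{k+1}(z)$ is determined by its residue $P(z)T^k(z/t)$ modulo $\phi$ and by its scalar value at $z=0$.
So the coefficients of $P$ generate $\B$, and $\B$ contains the coefficients of every $T^k(z)$.

By \eqref{ends} and \eqref{ratio}, $\chi_P(u)/\chi_P(u/t)=\prod_i(1+uy_it^{m_i})/(1+uy_i)$.
Since $t$ is not a root of unity, this equation has only one power series solution with constant term $1$. Hence
\begin{equation}\label{chi}
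\chi_P(u)=\prod_{i=0}^n\prod_{r=1}^{m_i}(1+uy_it^r).
\end{equation}
In the maximal sector, every eigenvalue $p=p_0+\cdots+p_{L-1}z^{L-1}$ of $P$ therefore solves
\begin{equation}\label{iep}
\chi_p(u)=\prod_{i=0}^{L-1}(1+uty_i).
\end{equation}
This is a system of $L$ equations in $p_0,\ldots,p_{L-1}$.

\begin{theorem}\label{th:reg}
Let $\x$ be admissible and let the twist be separated.
\begin{enumerate}
\item[(i)] The quotient of $\C[p_0,\ldots,p_{L-1}]$ by the equations \eqref{iep} has dimension $L!$.
Under $p\mapsto P$, the maximal sector is a free module of rank one over it.
\item[(ii)] Every sector $\V(\m)$ is a cyclic $\B$-module, and every joint eigenspace of $\B$ in $\V(\m)$ is one-dimensional.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:reg}}
We work in the maximal sector and let the parameters vary.
Let $\widetilde\OO$ be the coordinate ring of the set of $(\x,y)$ with $\x$ admissible and $y_0,\ldots,y_{L-1}$ nonzero and distinct.
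Let $\OO\subset\widetilde\OO$ consist of the functions symmetric in $\x$.
It is a localization of the polynomial ring in $\phi_1,\ldots,\phi_L,y_0,\ldots,y_{L-1}$, and $\widetilde\OO$ is free over it.
Let $\A$ be the quotient of $\OO[p_0,\ldots,p_{L-1}]$ by \eqref{iep}.

\smallskip
{\em Step 1. The ring $\A$ is regular, and finite and flat of rank $L!$ over $\OO$.}
We first show that $Y_p$ is not nilpotent if $p\not\equiv0\pmod\phi$.
Write $\phi=\psi\psi'$ with $\psi=\gcd(p,\phi)$, and let $r=\deg\psi'\ge1$.
The operator $Y_p$ preserves the space of $\psi f$ with $\deg f<r$, and acts there by
\[
f(z)\longmapsto-\frac{p(z)}{\psi(z)}\,\psi(z/t)\,f(z/t)\bmod\psi'(z).
\]
Both $p/\psi$ and $\psi(z/t)$ are coprime to $\psi'$, the latter by admissibility. So this map is invertible.

The coefficient of $u^r$ in $\chi_p(u)$ is homogeneous of degree $r$ in $p$.
We have just seen that these $L$ forms vanish together only at $p=0$.
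By the Nullstellensatz, each $p_i$ is nilpotent modulo the ideal they generate in $\OO[p_0,\ldots,p_{L-1}]$.
Induction on the degree shows that $\A$ is spanned over $\OO$ by finitely many monomials.
By B\'ezout's theorem each fibre has length $L!$.

A point of $\Spec\A$ is a pair $(\phi,p)$ together with an ordering of the eigenvalues of $Y_p$, which are distinct.
So $\Spec\A$ is \'etale over an open subset of $\C^{2L}$, and is smooth of pure dimension $2L$.
A finite map between smooth varieties of equal dimension is flat \cite[Thm.~23.1]{Ma86}.

\smallskip
{\em Step 2. A module over $\A$.}
The symmetric group $\mathfrak S_L$ acts on $\V(1^L)\otimes\widetilde\OO$ by
\[
(s_jF)(\x)=\check R_j(x_{j+1}/x_j)F(s_j\x).
\]
By \eqref{exch} this action commutes with $P(z)$.
The invariants $M$ therefore form an $\A$-module, by \eqref{chi}.
Averaging over $\mathfrak S_L$ shows that $M$ is a direct summand of a free $\OO$-module of finite rank, so it is projective.
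Its rank is $L!$, since $\mathfrak S_L$ acts freely where the $x_j$ are distinct.

We claim that evaluation at a point $(\x,y)$ identifies the corresponding fibre of $M$ with $\V(1^L)$.
By \eqref{exch} we may assume that equal $x_j$ are adjacent.
The stabilizer of $\x$ is then generated by the $s_j$ with $x_j=x_{j+1}$, and it acts trivially on values at $\x$ because $\check R_j(1)=1$.
Take a polynomial equal to $1$ at $\x$ and to $0$ on the rest of its orbit, multiply it by $v\in\V(1^L)$, and sum over $\mathfrak S_L$.
The result is an element of $M$ whose value at $\x$ is a positive multiple of $v$.
So evaluation is onto, and it is bijective by comparing dimensions.

\smallskip
{\em Step 3. The module $M$ is locally free of rank one over $\A$.}
Let $\mathfrak n$ be a maximal ideal of $\A$ with $M_{\mathfrak n}\ne0$.
Local coordinates on $\Spec\OO$ form a regular sequence on $M_{\mathfrak n}$ of length $2L=\dim\A_{\mathfrak n}$.
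As $\A_{\mathfrak n}$ is regular, $M_{\mathfrak n}$ is free by the Auslander--Buchsbaum formula \cite[Thm.~19.1]{Ma86}.
Thus $M$ has constant rank on each connected component of $\Spec\A$.

By Step 1, each component maps onto $\Spec\OO$.
By Lemma \ref{le:tri}, there is a point of $\Spec\OO$ at which $P$ has $L!$ distinct eigenvalues.
They exhaust the fibre of $\Spec\A$ over this point, and $M$ has rank one at each of them.
Hence the rank is one everywhere.
A locally free module of rank one over an Artinian ring is free, so (i) follows from Step 2.

\smallskip
{\em Step 4. General sectors.}
By Lemma \ref{le:merge}, $\pi\widehat P=P\pi$.
So $\V(\m)$ is a quotient of a cyclic module and is cyclic.
By Lemma \ref{le:transpose} the dual $\V(\m)^*$ is also cyclic.
The joint eigenspace belonging to a maximal ideal $\mathfrak n\subset\B$ is dual to $\V(\m)^*/\mathfrak n\V(\m)^*$,
which has dimension at most one. This proves (ii). \qed

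\smallskip
From now on $\kappa={\bf 1}$.
The operator $\widehat G$ descends to $\V(\m)$ through $\pi$, and the uniqueness in Lemma \ref{le:cramer} gives
\begin{equation}\label{Gmerge}
\pi\,\widehat G(z,u)=\prod_{k\in[1,L-1]\setminus\K}(1+ut^k)\;G(z,u)\,\pi .
\end{equation}

\section{The spectrum from ribbons}\label{sec:bethe}

\subsection{Bethe equations}
Let $\s=\{k_1<\cdots<k_s\}\subset[1,L-1]$, and put $k_0=0$, $k_{s+1}=L$ and
\[
I_-=\{0\}\cup\s,\qquad I_+=\s\cup\{L\}.
\]
Let $U$ be an $(s+1)$-dimensional space of polynomials of degree at most $L$, with basis $f_0,\ldots,f_s$.
For $I=\{i_0<\cdots<i_s\}\subset[0,L]$, the Pl\"ucker coordinate $\Delta_I(U)$ is the determinant of the coefficients of
$z^{i_0},\ldots,z^{i_s}$ in $f_0,\ldots,f_s$. We write $\|I\|=i_0+\cdots+i_s$.
Define
\[
\Ri_\s=\{U:\ \Delta_I(U)=0\text{ unless }k_a\le i_a\le k_{a+1}\text{ for all }a\}.
\]
This is the Richardson variety of the Bruhat interval from $I_-$ to $I_+$.
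Its skew shape is the ribbon with rows of lengths $k_{a+1}-k_a$.
It is irreducible of dimension $\|I_+\|-\|I_-\|=L$, and by Pieri's rule its degree is the number of saturated chains in the interval \cite{Br05}.
These chains are the standard tableaux of the ribbon.
Their number is $\beta(\s)$, the number of permutations of $L$ letters with descent set $\s$, and
\begin{equation}\label{count}
\sum_{\s\subset\K}\beta(\s)=\frac{L!}{m_0!\cdots m_n!}=\dim\V(\m).
\end{equation}

For $0\le k\le s+1$, let $W_k(z)$ be the determinant of the matrix $(f_a(t^{-l}z))$ with $0\le a\le s$ and $l\in[0,s+1]\setminus\{k\}$.
The Cauchy--Binet formula and the generalized Vandermonde determinant give
\begin{equation}\label{CB}
\sum_{k=0}^{s+1}u^kW_k(z)=\sum_I\Delta_I(U)\,c_I\,z^{\|I\|}\prod_{i\in I}(1+ut^i),
\qquad c_I=t^{-\|I\|}\prod_{\substack{i,j\in I\\ i<j}}(t^{-j}-t^{-i}).
\end{equation}
We call $W_0$ the \emph{$t$-Wronskian} of $U$.
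It is never zero, because its lowest term comes from a single $I$, the set of vanishing orders of $U$ at $z=0$, and $c_I\neq0$.
So $U\mapsto z^{-\|I_-\|}W_0(z)$ is a linear projection $\Ri_\s\to\mathbb P^L$ without base points.
It is therefore a finite map of degree $\beta(\s)$.

Let $\Sol_\s$ be its fibre over $\phi$.
Each point is counted with its multiplicity, which is the number of nearby points in a generic nearby fibre.
Thus $\Sol_\s$ has $\beta(\s)$ elements for every $\x$.
A point $U\in\Sol_\s$ has $\Delta_{I_\pm}(U)\ne0$. We set
\begin{equation}\label{GU}
\delta_I=\frac{c_I\,\Delta_I(U)}{c_{I_-}\Delta_{I_-}(U)},\qquad
G_U(z,u)=\sum_{k=0}^{s+1}u^k\Lambda^k_U(z)=\sum_I\delta_I\,z^{\|I\|-\|I_-\|}\prod_{i\in I}(1+ut^i).
\end{equation}
The Bethe equations are simply $G_U(z,0)=\phi(z)$.

\begin{theorem}\label{th:complete}
Let $t\ne0$ not be a root of unity, and let $\x\in(\C^*)^L$ be arbitrary.
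The joint eigenvalues of $G(z,u)$ on $\V(\m)$, counted with algebraic multiplicity, are
\begin{equation}\label{eig}
G_U(z,u)\prod_{k\in\K\setminus\s}(1+ut^k)\qquad(\s\subset\K,\ U\in\Sol_\s).
\end{equation}
The corresponding eigenvalue of $\Hp$ is
\begin{equation}\label{Epush}
-\delta_{\{1\}\cup\s}-\sum_{j=1}^L\frac1{x_j},
\end{equation}
where the first term is omitted if $1\in\s$.
\end{theorem}

\begin{example}
For $\s=\emptyset$ the only solution is $U=\C\,\phi(tz)$, and $G_U=\phi(z)+u\phi(tz)$.
Then \eqref{Epush} is $0$, and \eqref{eig} is the stationary eigenvalue given in \cite[Sec.~6.1]{AK25}.
\end{example}

\begin{example}
Let $L=3$, $\x={\bf 1}$ and $\s=\{2\}$.
The Bethe equations are $\delta_{12}+\delta_{03}=-3$, $\delta_{13}=3$ and $\delta_{23}=-1$.
The Pl\"ucker relation becomes $\delta_{03}\delta_{12}=3(1+t+t^2)/(1+t)^2$.
The eigenvalue \eqref{Epush} equals $\delta_{03}$, so it is a root of
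\[
E^2+3E+\frac{3(1+t+t^2)}{(1+t)^2}=0 .
\]
The roots are $(\zeta+t\zeta^2)/(1+t)-1$ with $\zeta=e^{\pm2\pi\sqrt{-1}/3}$.
These are indeed the nonzero eigenvalues for one particle on three sites.
\end{example}

\begin{example}
For $\m=(1,2,1)$ we have $\K=\{1,3\}$.
The subsets $\emptyset,\{1\},\{3\},\{1,3\}$ contribute $1$, $3$, $3$ and $5$ eigenvalues.
The eight with $1\in\s$ all give the eigenvalue $-\sum_j1/x_j$ of $\Hp$.
So $\Hp$ alone can be degenerate, and simplicity is a property of the transfer matrix.
\end{example}

\subsection{Proof of Theorem \ref{th:complete}}
For $U\in\Sol_\s$ put
\[
\widehat G_U(z,u)=G_U(z,u)\prod_{k\in[1,L-1]\setminus\s}(1+ut^k),
\]
and for $k\in\s$ put $J_k=(\{0,L\}\cup\s)\setminus\{k\}$.
The set $J_k$ lies between $I_-$ and $I_+$, so $\Delta_{J_k}$ does not vanish identically on $\Ri_\s$.

\begin{lemma}\label{le:distinct}
Let $U\in\Sol_\s$ and $U'\in\Sol_{\s'}$ satisfy $\widehat G_U=\widehat G_{U'}$.
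If $\s=\s'$ then $U=U'$. If $k\in\s\setminus\s'$, then $G_U(z,-t^{-k})=0$, and this identity implies $\Delta_{J_k}(U)=0$.
\end{lemma}

\begin{proof}
For a polynomial $f$, the sum $\sum_l(-1)^lf(t^{-l}z)W_l(z)$ is the determinant of the values of $f,f_0,\ldots,f_s$ at $z,z/t,\ldots,z/t^{s+1}$.
Like any $t$-Wronskian, it vanishes only if these polynomials are linearly dependent. Hence
\begin{equation}\label{kernel}
U=\Bigl\{f\in\C[z]:\ \sum_{l=0}^{s+1}(-1)^l\Lambda_U^l(z)f(t^{-l}z)=0\Bigr\},
\end{equation}
and $G_U$ determines $U$.
If $k\in\s\setminus\s'$, then $\widehat G_{U'}$ vanishes at $u=-t^{-k}$, and so $G_U(z,-t^{-k})=0$.
By \eqref{kernel} this means $z^k\in U$. Then $\Delta_I(U)=0$ for every $I$ not containing $k$.
\end{proof}

\begin{lemma}\label{le:sol}
Let $\x$ be admissible with distinct entries, and let $U\in\Sol_\s$.
Then $\widehat G_U$ is an eigenvalue of $\widehat G$ on the maximal sector.
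\end{lemma}

\begin{proof}
Let $x$ be a root of $\phi$, and put $F_l=(f_a(t^{-l}x))_a\in\C^{s+1}$.
Since $W_0(x)=0$, the vectors $F_1,\ldots,F_{s+1}$ lie in a hyperplane.
For $0\le k\le s$, the wedge product of these vectors with $F_{k+1}$ omitted is therefore $b_k\Omega$, with scalars $b_k$ and a fixed $s$-vector $\Omega$.
It follows that
\[
W_{k+1}(x)=b_k\,F_0\wedge\Omega,\qquad W_k(x/t)=b_k\,\Omega\wedge F_{s+2}.
\]
So $W_1(x)W_k(x/t)=W_0(x/t)W_{k+1}(x)$. Also $W_{s+1}(x/t)=W_0(x)=0$.
Thus $G_U$, and with it $\widehat G_U$, satisfies \eqref{cong} with $p=\Lambda^1_U(z)/\phi(z/t)\bmod\phi$.

By \eqref{GU}, $G_U(0,u)=\prod_{i\in I_-}(1+ut^i)$ and $[z^L]G_U=\phi_L\prod_{i\in I_+}(1+ut^i)$.
Then \eqref{ratio} gives $\chi_p(u)/\chi_p(u/t)=(1+ut^L)/(1+u)$, so $\chi_p(u)=\prod_{r=1}^L(1+ut^r)$.
This is \eqref{iep} for the stochastic twist.
By Theorem \ref{th:reg}(i), $p$ is an eigenvalue of $\widehat P$.
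Since $\widehat G_U(0,u)=\widehat G(0,u)$, Lemma \ref{le:cramer} shows that the corresponding eigenvalue of $\widehat G$ is $\widehat G_U$.
\end{proof}

We can now prove the theorem. First take $\x$ generic.
Then each $\Sol_\s$ consists of $\beta(\s)$ distinct points.
None of them has $\Delta_{J_k}=0$, since the image of a hypersurface of $\Ri_\s$ is a proper closed subset of $\mathbb P^L$.
By Lemmas \ref{le:distinct} and \ref{le:sol}, the $\widehat G_U$ are $\sum_\s\beta(\s)=L!$ distinct eigenvalues.
So they form the whole spectrum of the maximal sector.

The quotient $\V(\m)$ carries $\dim\V(\m)$ of these eigenvalues.
By \eqref{Gmerge}, each of them vanishes at $u=-t^{-k}$ for all $k\in[1,L-1]\setminus\K$.
Since $\Delta_{J_k}(U)\neq0$ for $k\in\s$, Lemma \ref{le:distinct} forces $\s\subset\K$.
By \eqref{count}, every pair $(\s,U)$ with $\s\subset\K$ must occur. Now \eqref{Gmerge} gives \eqref{eig} for generic $\x$.

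The multisets $\Sol_\s$ depend continuously on $\x$.
So does the characteristic polynomial of any linear combination of the coefficients of $G$.
This extends \eqref{eig} to all $\x$.

Finally, substitute \eqref{eig} in \eqref{baxter}.
Only the sets $I$ with $\|I\|=\|I_-\|+1$ and $0\notin I$ contribute to $\partial_zG_U(0,-1)$.
The only such set is $\{1\}\cup\s$, and it exists only if $1\notin\s$.
It contributes $\delta_{\{1\}\cup\s}(1-t)\prod_{k\in\s}(1-t^k)$, which gives \eqref{Epush}. \qed

\section{Simplicity of the spectrum}\label{sec:simple}

\begin{theorem}\label{th:simple}
Fix $x_1,\ldots,x_L>0$. There is a finite set $\mathcal E\subset\C$ such that, for $t\notin\mathcal E$,
the transfer matrix $T^1(z)$ has $\dim\V(\m)$ distinct eigenvalues in every sector $\V(\m)$.
For $\x={\bf 1}$ the set $\mathcal E$ can be taken to consist of algebraic numbers.

If $t\notin\mathcal E$ is nonzero and not a root of unity, then each $\Sol_\s$ consists of $\beta(\s)$ distinct points.
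The pairs $(\s,U)$ with $\s\subset\K$ and $U\in\Sol_\s$ label an eigenbasis of $T^1(z)$, unique up to scaling.
This basis diagonalizes every $T^k(z)$ and $\Hp$, and also $\Ha$ when $\x={\bf 1}$.
\end{theorem}

It will be enough to prove simplicity for one value of $t$, and we shall take it on the unit circle.
Section \ref{ss:collide} separates the spectra of different ribbons, and Section \ref{ss:unitary} treats each ribbon by itself.

\subsection{Different ribbons do not collide}\label{ss:collide}
We use the following theorem of Karp and Purbhoo \cite[Thm.~1.3]{KP23}.
Let $\nu$ be a partition of $N$ with at most $d$ parts, and let $M^\nu$ be the corresponding irreducible representation of $\mathfrak S_N$.
For $z_1,\ldots,z_N\in\C$ and a partition $\lambda$ with character $\chi^\lambda$, put
\begin{equation}\label{KP}
b^\lambda=\sum_{\substack{X\subset[1,N]\\ |X|=|\lambda|}}\Bigl(\sum_{\rho\in\mathfrak S_X}\chi^\lambda(\rho)\rho\Bigr)\prod_{i\notin X}z_i .
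\end{equation}
These operators commute.
Their joint eigenvalues on $M^\nu$ are exactly the Pl\"ucker coordinates of the $d$-dimensional spaces of polynomials
that have degrees $\nu_i+d-i$ and ordinary Wronskian proportional to $\prod_i(z+z_i)$.
Here the partition $\lambda$ stands for the index set $\{\lambda_i+d-i\}$, and coordinates are taken in the basis $z^i/i!$.
Only the vanishing of coordinates will matter, so the factorials and the substitution $z\to-z$ are harmless.

\begin{proposition}\label{pr:collide}
Fix $x_1,\ldots,x_L>0$. For all but finitely many $t$ in our range, $\Delta_{J_k}(U)\ne0$ for all $\s$, all $k\in\s$ and all $U\in\Sol_\s$.
\end{proposition}

\begin{proof}
Fix $\s$ and $J=J_k$.
The quotient $\tilde c_I=c_I/(1-t)^{s(s+1)/2}$ is a Laurent polynomial in $t$.
The pairs $(t,U)\in\C^*\times\Ri_\s$ such that
\[
\Delta_J(U)=0,\qquad\sum_I\Delta_I(U)\,\tilde c_I\,z^{\|I\|}\in\C\,z^{\|I_-\|}\phi(z)
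\]
form a Zariski closed set. Since $\Ri_\s$ is projective, its image in $\C^*$ is finite or everything.
So it suffices to show that there is no such pair with $t=1$.
At $t=1$ the sum equals $z^{s(s+1)/2}$ times the ordinary Wronskian of $U$, which is nonzero.

Suppose that such a $U$ exists.
Take $d=s+1$, and let $\mu$ and $\nu$ be the partitions corresponding to $I_-$ and $I_+$, so that $|\nu|=|\mu|+L$.
In \eqref{KP} take $(z_1,\ldots,z_N)=(0,\ldots,0,x_1,\ldots,x_L)$.
Let $\mathcal N\subset M^\nu$ be the common kernel of the operators $b^\lambda$ corresponding to $J$ and to all $I\ne I_-$ with $\|I\|=\|I_-\|$.
All these coordinates of $U$ vanish, so $\mathcal N\ne0$.

For an invariant inner product on $M^\nu$, each inner sum in \eqref{KP} is a positive multiple of an orthogonal projection.
So the kernel of $b^\lambda$ is the intersection of the kernels of those projections whose coefficient is nonzero.
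This shows that $\mathcal N$ is the same for all positive $\x$.

For every positive $\x'$, the commuting operators \eqref{KP} thus have a joint eigenvector in $\mathcal N$.
It gives a space $U'$ with degrees $I_+$, with Wronskian proportional to $z^{|\mu|}\prod_j(z-x'_j)$, and with $\Delta_J(U')=0$.
The set $I$ of vanishing orders of $U'$ at zero satisfies $\|I\|=\|I_-\|$ and $\Delta_I(U')\ne0$. Hence $I=I_-$ and $U'\in\Ri_\s$.
So the Wronski map sends the hypersurface $\{\Delta_J=0\}\subset\Ri_\s$, of dimension $L-1$, onto a Zariski dense subset of $\mathbb P^L$.
This is impossible.
\end{proof}

\subsection{Each ribbon is unitary}\label{ss:unitary}
Let $t=q^2$ with $q=e^{\sqrt{-1}\,\theta}$, where $0<\theta<\pi/L$ and $\theta/\pi$ is irrational.
Then $[d]=\sin(d\theta)/\sin\theta$ is positive for $1\le d\le L$, and every positive $\x$ is admissible.

The $g_j$ satisfy the braid relations and $\omega g_j\omega^{-1}=g_{j+1}$.
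Together with \eqref{X}, this shows that $\tau_j=qg_j^{-1}$ $(1\le j<L)$ and $X_1,\ldots,X_L$ define a representation of the affine Hecke algebra, with
\[
(\tau_j-q)(\tau_j+q^{-1})=0,\qquad X_{j+1}=\tau_jX_j\tau_j .
\]
This representation does not depend on $\x$, and $\pi$ is a map of modules.
By Lemma \ref{le:tri}, the joint eigenvalues of the $X_j$ on $\V(\m)$ are simple.
They are $(t^{w_1},\ldots,t^{w_L})$, where $w$ runs over the orderings of $0,\ldots,L-1$ in which $k-1$ precedes $k$ for all $k\in[1,L-1]\setminus\K$.

The irreducible modules on which the $X_j$ are diagonalizable are classified by skew shapes in \cite[Sec.~4]{Ra03}.
For the eigenvalues above, the shape has one box on each of $L$ consecutive diagonals, so it is a ribbon.
The resulting modules $M_\s$, $\s\subset[1,L-1]$, are as follows \cite[Thm.~4.1]{Ra03}.
The module $M_\s$ has a basis $e_w$ indexed by the orderings in which $k$ precedes $k-1$ exactly for $k\in\s$, and
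\begin{equation}\label{semi}
X_je_w=t^{w_j}e_w,\qquad(\tau_j+q^{-1})e_w=\frac{[d+1]}{[d]}\,(e_w+e_{s_jw}),\qquad d=w_{j+1}-w_j .
\end{equation}
Here $s_jw$ is $w$ with $w_j$ and $w_{j+1}$ exchanged, and $e_{s_jw}$ is omitted if $|d|=1$.
Comparing eigenvalues, we see that the composition factors of $\V(\m)$ are the $M_\s$ with $\s\subset\K$, each occurring once.

\begin{proposition}\label{pr:unitary}
Let $t$ be as above and $x_1,\ldots,x_L>0$.
Then $\widehat T^1(z)$ preserves every submodule of $\V(1^L)$, and its coefficients are simultaneously diagonalizable on each factor $M_\s$.
\end{proposition}

\begin{proof}
Make the $e_w$ orthogonal, with
\[
\langle e_w,e_w\rangle=\prod_{\substack{j<l\\ w_j-w_l\ge2}}\frac{[w_j-w_l-1]}{[w_j-w_l+1]}>0 .
\]
If $d=w_{j+1}-w_j\ge2$, passing from $w$ to $s_jw$ multiplies this number by $[d-1]/[d+1]$.
So $\tau_j+q^{-1}$ is self-adjoint by \eqref{semi}, and the eigenspaces of $\tau_j$ are orthogonal.
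Therefore $g_j$, $X_j$ and $\omega=X_1g_1^{-1}\cdots g_{L-1}^{-1}$ are unitary.
For real $r>0$, the operator $\check R_j(r)$ has the eigenvalues $1$ and $(r-t)/(1-tr)$ on these eigenspaces.
Both have modulus one, so $\check R_j(r)$ is unitary as well.

Suppose first that the $x_j$ are distinct.
By interpolation at $0,x_1,\ldots,x_L$, the operator $\widehat T^1(z)$ is a linear combination of the identity and the operators \eqref{scatter}.
These preserve all submodules and act on $M_\s$ as commuting unitary operators.
So $\widehat T^1(z)$ preserves all submodules and is normal on $M_\s$.
Neither the submodules nor the inner product depend on $\x$, so the same holds for all positive $\x$ by continuity.
A commuting family of normal operators is simultaneously diagonalizable.
\end{proof}

\subsection{Proof of Theorem \ref{th:simple}}
Choose $t$ as in Section \ref{ss:unitary}, outside the finite set of Proposition \ref{pr:collide}.
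By Theorem \ref{th:complete} and \eqref{Gmerge}, the eigenvalues of $\widehat G$ on the quotient $\V(\m)$ are the $\widehat G_U$
with $\s\subset\K$ and $U\in\Sol_\s$.
The composition factors of this quotient are the $M_\s$ with $\s\subset\K$.
Induction on $|\s|$ shows that the eigenvalues on $M_\s$ are the $\widehat G_U$ with $U\in\Sol_\s$.
By Lemma \ref{le:distinct} and Proposition \ref{pr:collide}, different factors have no eigenvalue in common.

Each generalized eigenspace of $\B$ in $\V(1^L)$ is therefore isomorphic, as a $\B$-module, to a generalized eigenspace in a single factor.
By Proposition \ref{pr:unitary} it is an eigenspace.
By Theorem \ref{th:reg}(ii) it is a line.
So $\widehat T^1(z)$ has $L!$ distinct eigenvalues for this $t$.

It follows that some rational linear combination of the coefficients of $\widehat T^1(z)$ has nonzero discriminant at this $t$.
The discriminant is a polynomial in $t$, with rational coefficients when $\x={\bf 1}$.
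Let $\mathcal E$ be its set of zeros.
For $t\notin\mathcal E$ the spectrum is simple in the maximal sector, and hence in every sector by Lemma \ref{le:merge}.
Any operator commuting with $T^1(z)$ is then diagonal in its eigenbasis.
The remaining statements follow from Theorem \ref{th:complete} and \eqref{baxter}. \qed

\section{Further properties}\label{sec:further}

\subsection{Nested Bethe equations}
We convert $U\in\Sol_\s$ into Bethe roots.
Choose the basis so that $f_a$ vanishes to order $k_a$ at zero.
Define polynomials $Q_a$ with $Q_a(0)=1$ by
\[
\det\bigl(f_b(t^{-l}z)\bigr)_{a\le b\le s,\ 1\le l\le s+1-a}=\mathrm{const}\cdot z^{k_a+\cdots+k_s}Q_a(z).
\]
Then $Q_0=\phi$, $Q_{s+1}=1$ and $\deg Q_a\le L-k_a$.

Let $(\mathsf Df)(z)=f(z/t)$.
Let $\mathcal D_a=1+\cdots$ be the polynomial in $\mathsf D$ of degree $s+1-a$, with rational coefficients, that annihilates $f_a,\ldots,f_s$.
The function $\eta_a=\mathcal D_{a+1}f_a$ is a ratio of two such determinants, and is proportional to $z^{k_a}Q_a(tz)/Q_{a+1}(z)$.
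Hence $\mathcal D_a=\bigl(1-\frac{\eta_a(z)}{\eta_a(z/t)}\mathsf D\bigr)\mathcal D_{a+1}$.
Compare the coefficient of $\mathsf D$ in $\mathcal D_0$ with \eqref{kernel}.
The eigenvalue of $T^1(z)$ labelled by $(\s,U)$ is then
\begin{equation}\label{nested}
\Lambda^1(z)=\phi(z)\Biggl(\sum_{a=0}^st^{k_a}\frac{Q_a(tz)\,Q_{a+1}(z/t)}{Q_a(z)\,Q_{a+1}(z)}+\sum_{k\in\K\setminus\s}t^k\Biggr).
\end{equation}
So every eigenvalue has the nested Bethe ansatz form.
Let $1\le a\le s$, and let $w$ be a simple root of $Q_a$ that is not a root of any other $Q_b$.
The absence of a pole at $w$ in \eqref{nested} is the usual Bethe equation
\[
t^{k_{a-1}}Q_{a-1}(tw)Q_a(w/t)Q_{a+1}(w)+t^{k_a}Q_{a-1}(w)Q_a(tw)Q_{a+1}(w/t)=0 .
\]

The coefficients of $Q_1\mathcal D_1$ are polynomials, so $Q_1(z)\Lambda^1(z)\equiv\phi(tz)Q_1(z/t)\pmod\phi$.
Take $\x={\bf 1}$ and write $Q_1(z)=\prod_i(1-z/w_i)$.
If $Q_1(1)\ne0$, then \eqref{baxter} gives the eigenvalue of $\Ha$ as
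\[
(1-t)^2\sum_i\frac{w_i}{(1-w_i)(1-tw_i)} .
\]
In all cases it equals $-(1-t)\,\partial_z\log\Lambda_U^1(z)|_{z=1}-tL$, with $\Lambda^1_U$ from \eqref{GU}.

\subsection{Exceptional values of $t$}
For admissible $\x$, Theorem \ref{th:reg}(ii) shows that the transfer matrices are diagonalizable on $\V(\m)$
exactly when the polynomials \eqref{eig} are all distinct.
For any fixed $t$ this holds for generic $\x$, by Lemma \ref{le:tri}.
For fixed $\x$ it can fail in the physical range of $t$.

\begin{example}
Let $L=4$, $\m=(2,2)$ and $\x={\bf 1}$. Put
\[
A=|1100\rangle-|0110\rangle+|0011\rangle-|1001\rangle,\qquad B=|1010\rangle-|0101\rangle .
\]
From \eqref{h},
\[
\Ha A=-(1+t)A-2(1-t)B,\qquad\Ha B=(1-t)A-2(1+t)B .
\]
The discriminant of this $2\times2$ block is $(1+t)^2-8(1-t)^2$.
It vanishes at $t=(9-4\sqrt2)/7\approx0.478$, where the block is not scalar.
So $\Ha$ is not diagonalizable there, and the set $\mathcal E$ in Theorem \ref{th:simple} can meet $(0,1)$.
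\end{example}

\appendix

\section{Proof of Lemma \ref{le:fusion}}\label{app:fusion}

The case $k=0$ is trivial.
For $k=n+1$, \eqref{Sk} shows that $T^{n+1}(z/t)$ is a multiple of $\phi(z)$.

Let $1\le k\le n$.
The product $T^1(z)T^k(z/t)$ is the twisted transfer matrix with auxiliary space $\VV\otimes V^k$ and local operator
\[
\mathcal L(z)=S_{1,*}(z)\,S^{k,1}_{(2,\ldots,k+1),*}(z/t).
\]
By \eqref{fuse}, $\mathcal L(z)$ preserves $V^{k+1}\otimes\VV$ and acts there as $(1-z/t)S^{k+1,1}(z)$.
So the trace over the subspace $V^{k+1}$ is $\phi(z/t)T^{k+1}(z)$.
It remains to show that $\mathcal L(1)$ induces zero on the quotient by $V^{k+1}\otimes\VV$.
The induced operator is then divisible by $1-z$, and the trace over the quotient is divisible by $\phi(z)$.

By \eqref{Sk}, $S^{k,1}(1/t)(v_{\bf i}\otimes\vv_j)=0$ if $i_j=1$.
If $i_j=0$, put ${\bf c}={\bf i}+{\bf e}_j$. Then \eqref{Sk} gives
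\[
S^{k,1}(1/t)(v_{\bf i}\otimes\vv_j)
=-(1-t)(-1)^{i_0+\cdots+i_{j-1}}\,t^{i_{j+1}+\cdots+i_n-1}
\sum_{b:\,c_b=1}(-1)^{c_0+\cdots+c_{b-1}}\,v_{{\bf c}-{\bf e}_b}\otimes\vv_b .
\]
The last sum is the expansion of $v_{\bf c}\in V^{k+1}$ along its last factor.
So the image of $S^{k,1}(1/t)$ is antisymmetric in the factors $2,\ldots,k+1,*$.
Since $S_{1,*}(1)=(1-t)\mathcal P_{1,*}$, the image of $\mathcal L(1)$ is antisymmetric in the factors $1,\ldots,k+1$, as required. \qed

\section{Proof of Lemma \ref{le:transpose}}\label{app:transpose}

Write $\bar a=n-a$ and $\sigma^*=(\bar\sigma_L,\ldots,\bar\sigma_1)$.
Consider a term of $\langle\sigma'|T^1(z)|\sigma\rangle$ with auxiliary states $a=a_0,a_1,\ldots,a_L=a$.
Reverse all its lines and replace every value by its bar.
This gives a term of $\langle\sigma^*|T^*(z)|\sigma'^*\rangle$, where $T^*(z)$ is a transfer matrix for the reversed sector and reversed inhomogeneities.

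By \eqref{S}, the vertex weights are unchanged, except where the auxiliary value $b$ passes a different site value $c$.
At such a vertex the old weight is $t^{\sgn(b-c)}$ times the new one.
Now follow the word $a\sigma_1\cdots\sigma_L$ as the vertices turn it into $\sigma'_1\cdots\sigma'_La$.
Each passing vertex transposes two adjacent letters and lowers the number of inversions by $\sgn(b-c)$.
The other vertices leave the word unchanged.
So the product of the ratios is $t$ to the power
\[
\inv(a\sigma)-\inv(\sigma'a)=\inv(\sigma)-\inv(\sigma')+K_a+K_{a+1}-L .
\]
Give $T^*(z)$ the twist $\kappa^*_{\bar a}=\kappa_at^{K_a+K_{a+1}-L}$. Then
\[
\langle\sigma'|T^1(z)|\sigma\rangle=t^{\inv(\sigma)-\inv(\sigma')}\langle\sigma^*|T^*(z)|\sigma'^*\rangle .
\]
In the reversed sector $K^*_{\bar a}=L-K_{a+1}$, so $y^*_{\bar a}=\kappa^*_{\bar a}t^{K^*_{\bar a}}=y_a$. \qed

\begin{thebibliography}{MTV14b}

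\bibitem[AKSS09]{AKSS09}
C.~Arita, A.~Kuniba, K.~Sakai and T.~Sawabe,
\emph{Spectrum in multi-species asymmetric simple exclusion process on a ring},
J. Phys. A \textbf{42} (2009), 345002; arXiv:0904.1481.

\bibitem[AK25]{AK25}
A.~Ayyer and A.~Kuniba,
\emph{Multispecies inhomogeneous $t$-PushTASEP from antisymmetric fusion}, arXiv:2503.00829.

\bibitem[AK26]{AK26}
A.~Ayyer and A.~Kuniba,
\emph{Multispecies inhomogeneous $t$-PushTASEP with general capacity}, arXiv:2602.17179.

\bibitem[AMW24]{AMW24}
A.~Ayyer, J.~Martin and L.~Williams,
\emph{The inhomogeneous $t$-PushTASEP and Macdonald polynomials}, arXiv:2403.10485.

\bibitem[BLZZ16]{BLZZ16}
M.~Beketov, A.~Liashyk, A.~Zabrodin and A.~Zotov,
\emph{Trigonometric version of quantum-classical duality in integrable systems},
Nuclear Phys. B \textbf{903} (2016), 150--163.

\bibitem[BDS15]{BDS15}
E.~Brattain, N.~Do and A.~Saenz,
\emph{The completeness of the Bethe ansatz for the periodic ASEP}, arXiv:1511.03762.

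\bibitem[Br05]{Br05}
M.~Brion, \emph{Lectures on the geometry of flag varieties},
in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005, 33--85.

\bibitem[CLV22]{CLV22}
D.~Chernyak, S.~Leurent and D.~Volin,
\emph{Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains},
Comm. Math. Phys. \textbf{391} (2022), 969--1045.

\bibitem[EG02]{EG02}
P.~Etingof and V.~Ginzburg,
\emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism},
Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[GK13]{GK13}
D.~Gaiotto and P.~Koroteev,
\emph{On three dimensional quiver gauge theories and integrability}, J. High Energy Phys. 2013, no.~5, 126.

\bibitem[Iw26]{Iw26}
S.~Iwao, \emph{Projectivized ASEP-Bethe system and counting solutions}, arXiv:2611.27706.

\bibitem[KP23]{KP23}
S.~N.~Karp and K.~Purbhoo,
\emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus}, arXiv:2309.04645.

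\bibitem[KLWZ97]{KLWZ97}
I.~Krichever, O.~Lipan, P.~Wiegmann and A.~Zabrodin,
\emph{Quantum integrable models and discrete classical Hirota equations},
Comm. Math. Phys. \textbf{188} (1997), 267--304.

\bibitem[MN19]{MN19}
J.~M.~Maillet and G.~Niccoli,
\emph{Complete spectrum of quantum integrable lattice models associated to $U_q(\widehat{gl_n})$ by separation of variables},
J. Phys. A \textbf{52} (2019), 315203.

\bibitem[Ma86]{Ma86}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[MTV09]{MTV09}
E.~Mukhin, V.~Tarasov and A.~Varchenko,
\emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum},
Comm. Math. Phys. \textbf{288} (2009), 1--42.

\bibitem[MTV14a]{MTV14a}
E.~Mukhin, V.~Tarasov and A.~Varchenko,
\emph{Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$},
Transform. Groups \textbf{19} (2014), 861--885.

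\bibitem[MTV14b]{MTV14b}
E.~Mukhin, V.~Tarasov and A.~Varchenko,
\emph{Bethe algebra of Gaudin model, Calogero--Moser space, and Cherednik algebra},
Int. Math. Res. Not. 2014, no.~5, 1174--1204.

\bibitem[Ob04]{Ob04}
A.~Oblomkov, \emph{Double affine Hecke algebras and Calogero--Moser spaces},
Represent. Theory \textbf{8} (2004), 243--266.

\bibitem[Ra03]{Ra03}
A.~Ram, \emph{Skew shape representations are irreducible},
Contemp. Math. \textbf{325} (2003), 161--189; arXiv:math/0401326.

\bibitem[Sc83]{Sc83}
C.~L.~Schultz, \emph{Eigenvectors of the multi-component generalization of the six-vertex model},
Physica A \textbf{122} (1983), 71--88.

\bibitem[We88]{We88}
H.~Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors},
Invent. Math. \textbf{92} (1988), 349--383.

\end{thebibliography}

\end{document}
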